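# Tail probabilities of strongly mixing time series: the exact Cramér zone and the optimal Bernstein inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the classical tail estimates for a sum of $n$ bounded random variables remain valid under strong mixing with a geometric rate. Stationarity is not required. We prove Cramér's expansion for deviations of $o((n\ln n)^{1/4})$ standard deviations, where $o(n^{1/6})$ was known, and show that it can fail at $8(n\ln n)^{1/4}$. We also prove a Bernstein inequality with a single factor $\ln n$ and construct a stationary sequence for which this factor is needed. Along the way, we find the exact range of the Gaussian logarithmic asymptotics and the exact growth $(k!)^{3/2}$ of the cumulants. The main tool is a Hoeffding decomposition for statistics of local sums that are not identically distributed.

## 1. Introduction

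The tails of a sum $S_n=X_1+\dots+X_n$ decide whether normal critical values can be trusted at the small significance levels that occur in multiple testing. Let $\sigma_n^2$ be the variance and $\kappa_k$ the $k$-th cumulant of $S_n$. For centred, bounded i.i.d. summands, Cramér's theorem gives
$$\frac{\mathbb P(S_n>x\sigma_n)}{1-\Phi(x)}\sim\exp(\lambda_3x^3+\lambda_4x^4),\qquad \lambda_3:=\frac{\kappa_3}{6\sigma_n^3},\quad \lambda_4:=\frac{\kappa_4\sigma_n^2-3\kappa_3^2}{24\sigma_n^6},\tag{1}$$
for $1\le x=o(n^{3/10})$, and further terms extend the range to $o(\sqrt n)$ (see Petrov [14]). Bernstein's inequality adds an upper bound of Gaussian type for all $x$.

Much of this theory survives if the dependence has additional structure. Heinrich [8] treats $m$-dependent variables. For geometrically ergodic Markov chains, Adamczak [1] proves a Bernstein inequality with one factor $\ln n$, and Dedecker and Gouëzel [3] obtain a sub-Gaussian bound. More recently, Hafouta and Williams [7] study large deviations of locally stationary chains, and Jirak and Wu [11] control relative errors in a logarithmic range for functions of independent innovations.

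Under strong mixing alone, the picture has remained incomplete even for geometric rates. The cumulant bound $|\kappa_k|\le nC^k(k!)^2$ yields (1) for $x=o(n^{1/6})$ (see Saulis and Statulevičius [15, Chapter 4], and [5] for a survey of the method). This range ends before the first correction term becomes visible. Bryc and Dembo [2] prove a large deviation principle, but require faster than geometric mixing. The Bernstein inequalities of Merlevède, Peligrad and Rio [13] contain the factor $\ln n\ln\ln n$, or $\ln^2n$ in the version with a variance term. Liu and Austern [12, Section 1.1] point out that no sub-Gaussian inequality is known for strongly mixing sequences.

We close these gaps for bounded, geometrically strongly mixing triangular arrays. The table compares our results with the best earlier ones known to us. Every entry in the last column is shown to be optimal.

| | Earlier | This paper |
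|---|---|---|
| Range of (1) | $o(n^{1/6})$ [15] | $o((n\ln n)^{1/4})$ |
| Range of $\ln\mathbb P(S_n>x\sigma_n)\sim-x^2/2$ | $o(\sqrt n/(\ln n\ln\ln n))$ [13] | $o(\sqrt n/\ln n)$ |
| Factor in Bernstein's inequality | $\ln n\ln\ln n$ or $\ln^2n$ [13] | $\ln n$ |
| Growth of the cumulants | $(k!)^2$ [15] | $(k!)^{3/2}$ |

Our approach is inspired by the test for a constant trend of Schmidt [16]. There, the data are reduced to local means, and a U-statistic of these means is analysed by a Hoeffding decomposition whose terms depend on the block index. We use this two-level scheme with a different kernel. For blocks $B_1,\dots,B_b$ with sums $S_{B_j}$, let $\zeta_j$ be a suitably normalized multiple of $e^{-tS_{B_j}}$, and let $\bar\zeta$ be the average of the $\zeta_j$. The decomposition of the product kernel reads
$$\frac1{b^2}\sum_{j,k=1}^b\zeta_j\zeta_k=1+2(\bar\zeta-1)+(\bar\zeta-1)^2.\tag{2}$$
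In [16], the blocks are first decoupled, and the degenerate part is then shown to be negligible. Here the negligibility of the degenerate part does the decoupling. Multiplying (2) by $e^{tS_n}$ expresses $e^{tS_n}$ through terms in which whole blocks are missing, and these terms factorize by mixing.

Three further devices are borrowed. The Cantor-type sets come from [13], averaging over a cover goes back to Hoeffding [9] and Janson [10], and the recursion over runs of blocks follows Heinrich [8].

Section 2 states the results, and Section 3 explains the steps of the proofs. Section 4 discusses their scope. The details are given in Appendix A, and the results quoted from the literature in Appendix B.

## 2. Main results

### 2.1 Basic definitions and assumptions

The real random variables $X_1,\dots,X_n$ may form a row of a triangular array.

**Definition 2.1.** For two $\sigma$-fields, let $\alpha(\mathcal A,\mathcal B):=\sup_{A\in\mathcal A,B\in\mathcal B}|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$. The strong mixing coefficients are
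$$\alpha(k):=\max_m\alpha\big(\sigma(X_i:i\le m),\sigma(X_i:i\ge m+k)\big),\qquad k\ge1.$$

For constants $\xi,\sigma_0>0$ that do not depend on $n$, we consider the following assumptions.

- **(A1)** $\mathbb EX_i=0$ and $|X_i|\le1$ for all $i$.
- **(A2)** $\alpha(k)\le e^{-\xi k}$ for all $k\ge1$.
- **(A3)** $\sigma_n^2\ge\sigma_0^2n$.

Since $\alpha(k)\le1/4$, any geometric bound implies (A2) for some $\xi$. Assumptions (A1) and (A2) persist if we delete variables, append zeros at either end, or multiply the variables by constants in $[-1,1]$. The letters $c$ and $C$ stand for varying positive constants that depend only on $\xi$ and, where (A3) is assumed, on $\sigma_0$.

**Example 2.2.** Let $(Y_i)$ be a centred, bounded function of a stationary, geometrically mixing ARMA or GARCH process, with positive long run variance. If $\sigma$ is piecewise Lipschitz and bounded away from zero, the heteroscedastic errors $X_i=\sigma(i/n)Y_i$ of [16] satisfy (A1)–(A3) for large $n$, after rescaling.

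### 2.2 Limit theory for the tail probability

Our main result extends Cramér's expansion to a range in which both correction terms matter.

**Theorem 2.3.** *Assume (A1)–(A3). Uniformly for $1\le x\le c(n\ln n)^{1/4}$,*
$$\frac{\mathbb P(S_n>x\sigma_n)}{1-\Phi(x)}=\exp(\lambda_3x^3+\lambda_4x^4)\Big(1+O\Big(n^{-c}+\frac x{(n\ln n)^{1/4}}\Big)\Big).$$

On the logarithmic scale, the normal approximation reaches much further.

**Theorem 2.4.** *Assume (A1)–(A3). If $x_n\to\infty$ and $x_n=o(\sqrt n/\ln n)$, then*
$$x_n^{-2}\ln\mathbb P(S_n>x_n\sigma_n)\longrightarrow-\tfrac12 .$$

### 2.3 Finite sample bounds

Write $S_I:=\sum_{i\in I}X_i$, and let $v^2$ be the maximum of $\operatorname{Var}(S_I)/|I|$ over all intervals $I\subset\{1,\dots,n\}$. Under (A1) and (A2), we have $v^2\le C$.

**Theorem 2.5.** *Assume (A1) and (A2), and let $n\ge2$. Then $\ln\mathbb Ee^{tS_n}\le t^2(4nv^2+1)$ for $|t|\le c/\ln n$, and*
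$$\mathbb P(S_n\ge y)\le\exp\Big(-\frac{y^2}{16nv^2+4+Cy\ln n}\Big)\qquad\text{for all }y>0.$$

**Theorem 2.6.** *Under (A1) and (A2), $|\kappa_k|\le nC^k(k!)^{3/2}$ for all $k\ge2$.*

### 2.4 Optimality

The next result shows that neither the range in Theorem 2.3 nor the exponent in Theorem 2.6 can be improved.

**Theorem 2.7.** *There are $\pm1$-valued variables $X_1,\dots,X_n$ satisfying (A1)–(A3) with $\xi=\sigma_0=1$ in each of the following situations.*

1. *The number $n$ is sufficiently large, any $\lfloor\sqrt{n/\ln n}\rfloor$ of the variables are independent, and for $x=8(n\ln n)^{1/4}$,*
$$\mathbb P(S_n>x\sigma_n)\le\frac4n\,(1-\Phi(x))\exp(\lambda_3x^3+\lambda_4x^4).$$
2. *The number $k\ge3$ is odd, $n=k^2$, and $\kappa_k\ge nc^k(k!)^{3/2}$.*

The logarithms in Theorems 2.4 and 2.5 are needed even for a single stationary sequence.

**Theorem 2.8.** *There is a strictly stationary, two-valued sequence that satisfies (A1)–(A3), is absolutely regular with a geometric rate, and for some $a>0$ obeys*
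$$\mathbb P(S_n\ge an)\ge\tfrac14e^{-n/\ln n}\qquad\text{for all }n\ge2.$$
*Moreover, for every $K>0$ and $x_n=K\sqrt n/\ln n$,*
$$\liminf_{n\to\infty} x_n^{-2}\ln\mathbb P(S_n>x_n\sigma_n)\ge-C/K.$$

In contrast to the Markov case [3], geometric mixing therefore implies neither a sub-Gaussian inequality nor an exponential rate in the law of large numbers.

## 3. Outline and main ideas of the proofs

Mixing enters through Davydov's inequality (Theorem B.1). If the complex variables $F$ and $G$ are functions of $(X_i)_{i\le m}$ and $(X_i)_{i\ge m+k}$, respectively, then
$$|\mathbb EFG-\mathbb EF\,\mathbb EG|\le32e^{-\xi k/2}\|F\|_4\|G\|_4.\tag{3}$$
This requires a gap, which $S_n$ does not have. We create gaps in three ways, each of which builds on the previous one.

### 3.1 Separated blocks

Fix $n\ge2$, an integer $L_0\ge1$ and $\delta\in(0,1]$, and put $h:=(2/\xi)\ln(256n^3)$. Starting from $K_0:=\{1,\dots,L_0\}$, define
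$$g_j:=\lceil\delta L_j+h\rceil,\qquad L_{j+1}:=2L_j+g_j,\qquad K_{j+1}:=K_j\cup(K_j+L_j+g_j).$$
Let $J$ be minimal with $L_J\ge n$, and let $P:=L_J+g_J$. We consider the sets
$$K^{(i)}:=\{1,\dots,n\}\cap(K_J+i+P\mathbb Z),\qquad 1\le i\le P.$$
Their maximal intervals, which we call blocks, have length at most $L_0$. Every index lies in the same proportion $p=2^JL_0/P$ of these sets. Since $L_j\ge2^jL_0$ and $J+1\le5\ln n$, we obtain
$$S_n=\frac1P\sum_{i=1}^P\frac{S_{K^{(i)}}}p,\qquad 1-p\le\sum_{j=0}^J\frac{g_j}{L_j}\le5\delta\ln n+\frac{2(h+1)}{L_0}.\tag{4}$$

**Proposition 3.1.** *Assume (A1) and (A2). For $K=K^{(i)}$ and real $|s|\le\xi\delta/4$,*
$$\Big|\ln\mathbb Ee^{sS_K}-\sum_{B\text{ block of }K}\ln\mathbb Ee^{sS_B}\Big|\le n^{-2}.$$

In [13], the construction is repeated on the omitted indices, which causes the additional logarithms. The average in (4) makes this repetition unnecessary and leads to Theorems 2.4 and 2.5.

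### 3.2 A first approximation

We next take blocks of length of order $\sqrt n$ and expand $\prod_je^{zS_{B_j}}$ into all its Hoeffding components. For $z$ of order $n^{-1/4}$, each block is a small perturbation, and every block that is absent from a component serves as a gap.

**Proposition 3.2.** *Assume (A1) and (A2). There is $c_1>0$ such that $\mathbb Ee^{zS_n}\ne0$ for complex $|z|\le c_1n^{-1/4}$. On this disc, its logarithm $\Lambda$ with $\Lambda(0)=0$ satisfies $|\Lambda(z)|\le Cn|z|^2$.*

Theorem 2.6 follows because the $k$-th cumulant is essentially determined by stretches of $O(k^2)$ observations.

### 3.3 A second approximation

For $w\in\mathbb C^n$, define
$$S(w):=\sum_{i=1}^nw_iX_i,\qquad T(w):=\sum_{k=2}^5\frac{\kappa_k(S(w))}{k!},\qquad R(w):=e^{-T(w)}\,\mathbb Ee^{S(w)}.$$
Cumulants are extended to complex $w$ by multilinearity. For a scalar $z$, we write $T(z):=T(z,\dots,z)$ and $R(z):=R(z,\dots,z)$.

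**Proposition 3.3.** *Assume (A1) and (A2). There is $\varepsilon_0>0$ such that, for large $n$, $|R(w)-1|\le n^{-0.45}$ for all $w\in\mathbb R^n$ with $\max_i|w_i|\le\tau:=\varepsilon_0(\ln n/n)^{1/4}$.*

This step rests on (2). To make the error in (3) negligible, a deleted block must have length $\ell$ of order $n\tau^2$, so that about $\tau^{-2}$ blocks are available. The degenerate part then has size at most about $\tau^2e^{C\ell\tau^2}$. It is small as long as $n\tau^4$ is below a small multiple of $\ln n$, which explains the range in Theorem 2.3.

### 3.4 The tilted distribution

With complex $\zeta_j$, the same decomposition controls the characteristic function after an exponential change of measure.

**Proposition 3.4.** *Assume (A1)–(A3). There is $\varepsilon_1\in(0,\varepsilon_0]$ such that, for large $n$ and $0\le t\le\tau_1:=\varepsilon_1(\ln n/n)^{1/4}$,*
$$\int_{-\tau_1}^{\tau_1}\Big|\frac{\mathbb Ee^{(t+\mathrm iu)S_n}}{\mathbb Ee^{tS_n}}-e^{\mathrm iuT'(t)-\sigma_n^2u^2/2}\Big|\,\mathrm du\le n^{-1/2-c}.$$

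### 3.5 Proof of Theorem 2.3

By decreasing $c$, we may assume that $n$ is large. Put $y:=x\sigma_n$. Since $\kappa_k=O(n)$ for $k\le5$, the equation $T'(t)=y$ has a solution $t\in(0,\tau_1]$ with $t\sigma_n=x-3\lambda_3x^2+O(x^3/n)$. Substituting this gives
$$T(t)-ty=-x^2/2+\lambda_3x^3+\lambda_4x^4+O(x^5n^{-3/2}).\tag{5}$$
Let $\mathbb Q$ have density $e^{tS_n}/\mathbb Ee^{tS_n}$, and put $g(s):=e^{-t(s-y)}\mathbf 1_{\{s>y\}}$. Then
$$\mathbb P(S_n>y)=R(t)\,e^{T(t)-ty}\,\mathbb E_{\mathbb Q}g(S_n).\tag{6}$$

Let $N\sim\mathcal N(y,\sigma_n^2)$. Let $W$ be an independent variable with $\mathbb E|W|\le C/\tau_1$ whose characteristic function vanishes outside $[-\tau_1,\tau_1]$. By Proposition 3.4 and Fourier inversion, the densities of $S_n+W$ under $\mathbb Q$ and of $N+W$ differ by at most $n^{-1/2-c}$. In particular, both are bounded by $C/\sqrt n$.

Since $|W|\le C/\tau_1$ with probability at least $1/2$, the variable $S_n$ lies in any interval of length $d$ with $\mathbb Q$-probability at most $C(d+1/\tau_1)/\sqrt n$. Adding $W$ therefore changes the distribution functions of $S_n$ and of $N$ by at most $C/(\tau_1\sqrt n)$. As $g$ has total variation $2$ and integral $1/t$,
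$$|\mathbb E_{\mathbb Q}g(S_n)-\mathbb Eg(N)|\le\frac C{\tau_1\sqrt n}+\frac{n^{-1/2-c}}t\le\frac Cx\Big(\frac x{(n\ln n)^{1/4}}+n^{-c}\Big).$$

Finally, $\mathbb Eg(N)=\Psi(t\sigma_n)$ with $\Psi(s):=e^{s^2/2}(1-\Phi(s))$. We have $\Psi(x)\ge c/x$ and $\Psi(t\sigma_n)=\Psi(x)(1+O(x/\sqrt n))$. The theorem now follows from (5), (6) and Proposition 3.3. ∎

### 3.6 Outline of the counterexamples

The highest component of a Hoeffding decomposition vanishes as soon as one block is integrated out. If we add such a component to a probability measure, it cannot be detected across a long gap. Across a short gap, it is harmless as long as its total variation is small. It can nevertheless dominate the probability of a rare event. Theorem 2.7 uses one such component, and Theorem 2.8 uses one for every long interval of integers.

## 4. Extensions

Replacing $X_i$ by $-X_i$ gives the corresponding statements for the lower tail. Moreover, Theorems 2.5 and 2.6 hold with the same constants for all weighted sums with weights in $[-1,1]$. They can thus be applied to local means and their differences.

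Two questions are not settled here. First, the arrays in Theorem 2.7 are not stationary, and we do not know whether stationarity enlarges the range of Theorem 2.3 or lowers the exponent in Theorem 2.6. Second, we have treated only bounded variables and geometric rates. Other tail and mixing conditions will require different block lengths.

## References

1. R. Adamczak (2008). A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. *Electron. J. Probab.* 13, 1000–1034.
2. W. Bryc and A. Dembo (1996). Large deviations and strong mixing. *Ann. Inst. H. Poincaré Probab. Statist.* 32, 549–569.
3. J. Dedecker and S. Gouëzel (2015). Subgaussian concentration inequalities for geometrically ergodic Markov chains. *Electron. Commun. Probab.* 20.
4. A. Dembo and O. Zeitouni (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer.
5. H. Döring, S. Jansen and K. Schubert (2022). The method of cumulants for the normal approximation. *Probab. Surv.* 19, 185–270.
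6. P. Doukhan (1994). *Mixing: Properties and Examples*. Springer.
7. Y. Hafouta and B. Williams (2026). Berry–Esseen theorems, LLT, Edgeworth expansions, and large deviations for locally stationary Markov chains. arXiv:2609.33435.
8. L. Heinrich (1982). A method for the derivation of limit theorems for sums of $m$-dependent random variables. *Z. Wahrsch. Verw. Gebiete* 60, 501–515.
9. W. Hoeffding (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 13–30.
10. S. Janson (2004). Large deviations for sums of partly dependent random variables. *Random Structures Algorithms* 24, 234–248.
11. M. Jirak and W. B. Wu (2026). Uniform and nonuniform Berry–Esseen bounds for Studentized sums and U-statistics under weak dependence. arXiv:2612.09246.
12. T. Liu and M. Austern (2022). Wasserstein-$p$ bounds in the central limit theorem under weak dependence. arXiv:2209.09377.
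13. F. Merlevède, M. Peligrad and E. Rio (2009). Bernstein inequality and moderate deviations under strong mixing conditions. *High Dimensional Probability V*, 273–292.
14. V. V. Petrov (1975). *Sums of Independent Random Variables*. Springer.
15. L. Saulis and V. A. Statulevičius (1991). *Limit Theorems for Large Deviations*. Kluwer.
16. S. K. Schmidt (2021). Detecting changes in the trend function of heteroscedastic time series. arXiv:2108.09206.

## Appendix A. Proofs

By (3), $\sum_j|\operatorname{Cov}(X_i,X_j)|\le C$, and $|\operatorname{Cov}(S_I,S_{I'})|\le C$ whenever $I$ lies entirely to the left of $I'$. By Jensen's inequality, $\mathbb Ee^{S(w)}\ge1$ for real $w$. We use these facts without further mention.

### A.1 Separated blocks

**Proof of Proposition 3.1.** Put $X_i:=0$ outside $\{1,\dots,n\}$. As $n\le L_J$, the set $K$ is the intersection of $\{1,\dots,n\}$ with a translate of $K_{J+1}$. Split this translate into its two copies of $K_J$, split each of these into two copies of $K_{J-1}$, and continue. There are fewer than $2^{J+1}\le4n$ splits. If $K'$ and $K''$ are the copies of $K_j$ produced by one split, then (3) gives
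$$\Big|\frac{\mathbb Ee^{sS_{K'\cup K''}}}{\mathbb Ee^{sS_{K'}}\,\mathbb Ee^{sS_{K''}}}-1\Big|\le32e^{-\xi g_j/2+2|s|L_j}\le32e^{-\xi h/2}=\frac1{8n^3}.$$
Take logarithms and sum over all splits. ∎

**Proof of Theorem 2.5.** Choose $\delta=1/(20\ln n)$ and $L_0=\lceil8(h+1)\rceil$, so that $p\ge1/2$. For $|t|\le t_0:=c/\ln n$, the number $s=t/p$ satisfies $|s|\le\xi\delta/4$ and $|s|L_0\le1$. The inequality $e^u\le1+u+u^2$ for $|u|\le1$ gives $\ln\mathbb Ee^{sS_B}\le s^2v^2|B|$ for every block $B$. By (4), convexity and Proposition 3.1,
$$\ln\mathbb Ee^{tS_n}\le\max_i\ln\mathbb Ee^{sS_{K^{(i)}}}\le4t^2nv^2+n^{-2}.$$
This proves the first claim for $|t|\ge1/n$. For $|t|<1/n$, apply the same elementary inequality directly to $tS_n$. The tail bound follows from Markov's inequality with $t=y/(8nv^2+2+y/t_0)$. ∎

We record a consequence. If $w\in\mathbb C^n$ has at most $m$ non-zero entries, all of modulus at most $r\le c/\ln(m+1)$, then Theorem 2.5, applied to the variables $X_i\operatorname{Re}w_i/r$ with $w_i\neq0$, yields
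$$\|e^{S(w)}\|_8\le e^{Cmr^2}.\tag{7}$$

**Proof of Theorem 2.4.** By Theorem B.3, it suffices to show that $\ln\mathbb Ee^{tS_n}\sim\sigma_n^2t^2/2$ whenever $nt^2\to\infty$ and $\rho:=(|t|\ln n)^{1/2}\to0$.

Take $\delta=\rho/\ln n$ and $L_0=\lceil\ln n/\rho\rceil$. Then $t/\delta\to0$, $tL_0\to0$ and $p\to1$. Choose $K=K^{(i)}$ with $|K|\ge pn$. Its blocks are at distance at least $h$ from each other, so $\sum_B\operatorname{Var}(S_B)=\sigma_n^2+o(n)$. Write $\Lambda_I(s):=\ln\mathbb Ee^{sS_I}$. For $s=O(t)$, Proposition 3.1 with a Taylor expansion on each block, and (7), give
$$\Lambda_K(s)=\sigma_n^2s^2/2+o(nt^2),\qquad\Lambda_{K^c}(s)=o(nt^2).$$
For fixed $a\in(0,1)$, Hölder's inequality shows that
$$\frac1a\Lambda_K(at)-\frac{1-a}a\Lambda_{K^c}\Big(\frac{-at}{1-a}\Big)\le\ln\mathbb Ee^{tS_n}\le a\Lambda_K\Big(\frac ta\Big)+(1-a)\Lambda_{K^c}\Big(\frac t{1-a}\Big).$$
Divide by $\sigma_n^2t^2/2$, let $n\to\infty$, and then let $a\to1$. ∎

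### A.2 A first approximation

**Proof of Proposition 3.2.** Let $\varepsilon>0$ be small and $|z|\le r:=\varepsilon n^{-1/4}$. After appending zeros, divide the indices into $b\le\varepsilon\sqrt n+1$ consecutive blocks of length $\ell:=\lceil\sqrt n/\varepsilon\rceil$. Since $\ell r^2\le2\varepsilon$, inequality (7) gives
$$\mathbb E|e^{zS_{B_j}}-1|^2\le\mathbb E\big(e^{2rS_{B_j}}+e^{-2rS_{B_j}}-2\big)\le C\varepsilon.$$
Put $\theta_j:=\mathbb Ee^{zS_{B_j}}$, $U_j:=e^{zS_{B_j}}/\theta_j-1$ and $U_A:=\prod_{j\in A}U_j$. For small $\varepsilon$, we have $|\theta_j|\ge1/2$ and $\mathbb E|U_j|^2\le1/200$.

By (7), all $U_A$ and all products of factors $1+U_j$ over distinct $j$ have $L^8$-norm at most $V:=4^be^{Cnr^2}$. For small $\varepsilon$ and all $n\ge1$,
$$\rho:=32e^{-\xi\ell/2}V^4\le\tfrac12\,100^{-b}.$$
If $A$ contains no two neighbours and $j=\max A$, then (3) gives $\mathbb E|U_A|^2\le\mathbb E|U_{A\setminus\{j\}}|^2/200+\rho$. By induction, $\mathbb E|U_A|^2\le100^{-|A|}$ for such sets. Splitting an arbitrary $A$ into its odd and even elements, the Cauchy–Schwarz inequality yields $|\mathbb EU_A|\le10^{-|A|}$.

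We sort the terms of the Hoeffding decomposition by the length $s$ of the run of blocks that ends at $j$:
$$\prod_{i\le j}(1+U_i)=\sum_{A\subset\{1,\dots,j\}}U_A=\sum_{s=0}^jU_{\{j-s+1,\dots,j\}}\prod_{i\le j-s-1}(1+U_i).$$
Let $D_j$ be the expectation of the left-hand side, with $D_0=D_{-1}=1$. By (3),
$$|D_j-D_{j-1}|\le\sum_{s=1}^j10^{-s}|D_{j-s-1}|+b\rho.$$
Suppose that $|D_i|\ge|D_{i-1}|/2$ for $0\le i<j$. Then the sum is at most $|D_{j-1}|\sum_{s\ge1}5^{-s}=|D_{j-1}|/4$, and $b\rho\le2^{-b}/4\le|D_{j-1}|/4$. Hence $|D_j|\ge|D_{j-1}|/2$. By induction, $\mathbb Ee^{zS_n}=D_b\prod_j\theta_j\ne0$.

By (7), $\operatorname{Re}\Lambda\le Cnr^2$ on the disc, so Theorem B.2 gives $|\Lambda|\le Cnr^2$ for $|z|\le r/2$. Since $\Lambda(0)=\Lambda'(0)=0$, the maximum principle for $\Lambda(z)/z^2$ completes the proof. ∎

**Proof of Theorem 2.6.** Use consecutive blocks of length $Mk$, where $M$ is a large integer. For a set $A$ of at most $k$ blocks, let $\Lambda_A$ be the logarithm of the moment generating function of their total sum. This sum has at most $Mk^2$ terms. By Proposition 3.2, $\Lambda_A$ is analytic and bounded by $C\sqrt M\,k$ for $|z|\le r:=c_1(Mk^2)^{-1/4}$, with $C$ independent of $M$. Put
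$$\Delta_A:=\sum_{A'\subset A}(-1)^{|A\setminus A'|}\Lambda_{A'}.$$
By multilinearity, $\Delta_A^{(k)}(0)$ collects the joint cumulants of those $k$-tuples of block sums that use exactly the blocks in $A$. Thus
$$\kappa_k=\sum_{1\le|A|\le k}\Delta_A^{(k)}(0).$$

Let $g$ be the largest number of unused blocks between two consecutive elements of $A$. If $g=0$, we use $|\Delta_A|\le C\sqrt M\,k2^k$. If $g\ge1$, split $A=A_-\cup A_+$ at this gap. For $A'\subset A$, the function $f:=\Lambda_{A'}-\Lambda_{A'\cap A_-}-\Lambda_{A'\cap A_+}$ satisfies
$$|e^f-1|\le32\exp\big(-\xi gMk/2+C\sqrt M\,k\big)\le\tfrac12e^{-2gk}$$
by (3) and (7), once $M$ is fixed large enough. As $f$ is continuous and $f(0)=0$, it follows that $|f|\le e^{-2gk}$. The terms $\Lambda_{A'\cap A_\pm}$ cancel in $\Delta_A$, so $|\Delta_A|\le2^ke^{-2gk}$.

At most $nk(g+1)^k\le nke^{gk}$ sets $A$ have a given $g$. Cauchy's estimate therefore gives $|\kappa_k|\le Cnk^22^kk!\,r^{-k}\le nC^k(k!)^{3/2}$. ∎

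**Lemma A.1.** *Assume (A1) and (A2). There is $c_2>0$ such that, for $n|z|^4\le c_2$,*
$$|\Lambda(z)-T(z)|\le Cn|z|^6\qquad\text{and}\qquad|\Lambda''(z)-\sigma_n^2|\le Cn|z|.$$

*Proof.* Theorem 2.6 and Cauchy's estimate in Proposition 3.2 give $|\kappa_k|/k!\le n\big(C\min(\sqrt k,n^{1/4})\big)^k$. Hence
$$|\Lambda(z)-T(z)|\le n|z|^6\sum_{k\ge6}(C\sqrt k)^6(Cn^{1/4}|z|)^{k-6}\le Cn|z|^6.$$
The differentiated series is bounded in the same way, starting from $k=3$. ∎

### A.3 A second approximation

Consider a joint cumulant of at most five of the $X_i$, whose indices have diameter $d$. The indices contain a gap of length at least $d/4$. The cumulant is a polynomial in joint moments and would vanish if the two sides of the gap were independent. By (3), it is at most $Ce^{-cd}$ in modulus.

This has three consequences for the polynomial $T$, valid when all its arguments have entries of modulus at most $r\le1$.

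- **(T1)** If $w$ and $w'$ differ in at most $\ell$ entries, then $|T(w)-T(w')|\le C\ell r^2$. Only monomials containing a changed entry contribute.
- **(T2)** If the supports of $w'$ and $w''$ have distance at least $\ell$, then
$$|T(w+w'+w'')-T(w+w')-T(w+w'')+T(w)|\le Cne^{-c\ell}.$$
Only monomials meeting both supports contribute.
- **(T3)** For real $w$ and $u$, we have $|\operatorname{Re}T(w+\mathrm iu)-T(w)|\le C\sum_iu_i^2$. Indeed, the linear term is imaginary, and the Hessian has bounded absolute row sums.

**Proof of Proposition 3.3.** Call $w$ admissible if it is real and $\max_i|w_i|\le\tau$. Let $e(m)$ be the supremum of $|R(w)-1|$ over admissible $w$ supported in an interval of at most $m$ indices. It is finite. Lemma A.1, applied to the variables $w_iX_i/\tau$, gives $e(m)\le C\tau^2$ for $m\le c_2\tau^{-4}$.

Let $c_2\tau^{-4}<m\le n$, and suppose that $e(3m/4)\le1$. We write $\eta:=e(3m/4)+\tau^2$. The letter $H$ denotes varying quantities of the form $Ce^{Cm\tau^4}$, with $C$ independent of $\varepsilon_0$. We claim that
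$$e(m)+\tau^2\le H\eta.\tag{8}$$

*The local statistics.* Fix an admissible $w$ supported in an interval $I$ of $\lfloor m\rfloor$ indices. Let $\ell:=\lceil Mm\tau^2\rceil$ for a large constant $M$, and note that $m\tau^2\ge n^{1/3}$ for large $n$. In the middle half of $I$, choose $2b$ blocks of length $\ell$ at mutual distance at least $\ell$, with $b\ge c\tau^{-2}$.

Suppose that an admissible $w'$ is supported in $I$ and vanishes on one of these blocks. Its parts $w'_-$ and $w'_+$ on the two sides of the block are supported in intervals of at most $3m/4$ indices. By (3), (7), (T1) and (T2), for large $M$,
$$R(w')=R(w'_-)R(w'_+)+O(1/n)=1+O(\eta).\tag{9}$$

Let $w^j$ be the restriction of $w$ to the $j$-th block, and define
$$\zeta_j:=\exp\big(-S(w^j)+T(w)-T(w-w^j)\big),\qquad\widetilde{\mathbb E}F:=\mathbb E\big(Fe^{S(w)-T(w)}\big).$$
For a set $A$ of one, two or three distinct blocks, (T2) and (9) give
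$$\widetilde{\mathbb E}\prod_{j\in A}\zeta_j=R\Big(w-\sum_{j\in A}w^j\Big)(1+O(1/n))=1+O(\eta).\tag{10}$$
The vectors $w-2w^j$ and $w-2w^j-w^k$, $k\ne j$, are admissible, and the second one vanishes on a block. By (T1) and (9),
$$\widetilde{\mathbb E}\zeta_j^2\le H(1+e(m)),\qquad\widetilde{\mathbb E}\zeta_j^2\zeta_k\le H.\tag{11}$$

*The degenerate part.* Let $\bar\zeta$ and $\bar\zeta'$ be the averages over the first and the last $b$ blocks, respectively. Expanding and using (10) and (11), we get
$$\widetilde{\mathbb E}\,\bar\zeta'(\bar\zeta-1)^2=1-2+1+O(\eta)+O(H/b)\le H\eta.$$

To remove the factor $\bar\zeta'$, put $w^*:=\sum_{j>b}w^j$ and $E:=\{S(w^*)\le M'm\tau^2\}$ for a large constant $M'$. On $E$, the inequality between the arithmetic and geometric means and (T1) give
$$\bar\zeta'\ge\exp\big(-S(w^*)/b-C\ell\tau^2\big)\ge1/H.$$
On the complement, (7) and (T1) give
$$\widetilde{\mathbb E}(\bar\zeta-1)^2\mathbf 1_{E^c}\le e^{-M'm\tau^2}\max_{j\le b}\widetilde{\mathbb E}\big((1+\zeta_j^2)e^{S(w^*)}\big)\le2e^{(C-M')m\tau^2}\le1/n.$$
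Consequently, $\widetilde{\mathbb E}(\bar\zeta-1)^2\le H\eta$.

*Conclusion.* Apply $\widetilde{\mathbb E}$ to (2). Since $\widetilde{\mathbb E}1=R(w)$, equations (10) and (11) yield
$$R(w)=2\widetilde{\mathbb E}\bar\zeta-\frac1{b^2}\sum_{j,k\le b}\widetilde{\mathbb E}\zeta_j\zeta_k+\widetilde{\mathbb E}(\bar\zeta-1)^2=1+O\big(H\eta+H\tau^2e(m)\big).$$
For small $\varepsilon_0$, we have $H\tau^2\to0$. Taking the supremum over $w$ and absorbing the last term proves (8).

We apply (8) successively to the values $m=(3/4)^in$, starting with the smallest. There are $O(\ln\ln n)$ steps, and the values of $m$ sum to at most $4n$. The product of the factors $H$ is thus at most $(\ln n)^Cn^{C\varepsilon_0^4}$. For small $\varepsilon_0$ and large $n$, every $e(m)$ in the iteration is at most $(\ln n)^Cn^{C\varepsilon_0^4}\tau^2\le n^{-0.45}$. This also verifies the hypothesis $e(3m/4)\le1$ at each step. ∎

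**Lemma A.2.** *Assume (A1) and (A2). For large $n$ and real vectors $w,u$ with entries bounded in modulus by $\tau/14$,*
$$|R(w+\mathrm iu)-1|\le3n^{-2/5}\exp\Big(C\sum_iu_i^2\Big).$$

*Proof.* Let $f(s):=R(w+su)-1$. Proposition 3.3 gives $|f|\le n^{-0.45}$ on $[-13,13]$. Together with (T3), it gives $|f|\le3\exp(C\sum_iu_i^2)$ for complex $|s|\le13$. Apply the second part of Theorem B.2, noting that $(4/\pi)\arctan(1/13)<0.1$. ∎

### A.4 The tilted distribution

**Proof of Proposition 3.4.** Let $\varepsilon_1\le\min(1,\varepsilon_0/14)$. Until $\varepsilon_1$ is fixed at the end, the constants do not depend on it. For $I\subset\{1,\dots,n\}$ and $|u|\le\tau_1$, put
$$z:=t+\mathrm iu,\qquad\varphi_I:=\mathbb Ee^{zS_I}/\mathbb Ee^{tS_I},\qquad\varphi:=\varphi_{\{1,\dots,n\}}.$$
Let $\ell:=\lceil Mn\tau_1^2\rceil$ for a large constant $M$, and let $m:=\lfloor c_2\tau_1^{-4}/48\rfloor$. Divide $\{1,\dots,n\}$ into consecutive intervals $J_1,\dots,J_r$ with lengths in $[m/2,m]$. Then $r\le C\varepsilon_1^4\ln n$ and $\ell\tau_1^2\le C\varepsilon_1^4\ln n$ for large $n$.

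*Deleting blocks.* Suppose that $I\supset J_i$. Choose $2b$ blocks $B_j\subset J_i$ of length $\ell$ at mutual distance at least $\ell$, with $b\ge n^{0.45}$. Let $\mathbb Q$ have density $e^{tS_I}/\mathbb Ee^{tS_I}$, and put
$$\zeta_j:=\exp\big(-zS_{B_j}+T(t\mathbf 1_I)-T(t\mathbf 1_I-z\mathbf 1_{B_j})\big).$$
For small $\varepsilon_1$ and $j\ne k$, Lemma A.2, (T1) and (T2) give
$$\mathbb E_{\mathbb Q}\zeta_j=1+O(n^{-3/8}),\qquad\mathbb E_{\mathbb Q}\zeta_j\zeta_k^*=1+O(n^{-3/8}),\qquad\mathbb E_{\mathbb Q}|\zeta_j|^2\le Cn^{0.05},$$
where the star denotes complex conjugation. The averages $\bar\zeta$ and $\bar\zeta'$ over the first and last $b$ blocks thus have mean square distance $O(n^{-3/8})$ from $1$. In the two-sample form of (2),
$$1=\bar\zeta+\bar\zeta'-\bar\zeta\bar\zeta'+(\bar\zeta-1)(\bar\zeta'-1),\tag{12}$$
the degenerate part therefore has $L^1(\mathbb Q)$-norm $O(n^{-3/8})$.

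By construction, $|\mathbb E_{\mathbb Q}e^{\mathrm iuS_I}\zeta_j|=|\varphi_{I\setminus B_j}|\,\mathbb E_{\mathbb Q}|\zeta_j|$. Proposition 3.3 and (T3) give
$$\mathbb E_{\mathbb Q}|\zeta_j|=(1+o(1))\exp\big(T(t\mathbf 1_{I\setminus B_j})-\operatorname{Re}T(t\mathbf 1_{I\setminus B_j}-\mathrm iu\mathbf 1_{B_j})\big)\le2e^{C\ell u^2}.$$
Using (T2) as well, the same holds for $\zeta_j\zeta_k$, with two blocks deleted. Multiplying (12) by $e^{\mathrm iuS_I}$ and integrating yields
$$|\varphi_I|\le6e^{C\ell u^2}\max_{I'}|\varphi_{I'}|+Cn^{-3/8},\tag{13}$$
where $I'$ arises from $I$ by deleting one or two of the blocks in $J_i$.

*Factorization.* Suppose that $I'$ arises from $\{1,\dots,n\}$ by such deletions in distinct intervals $J_i$. By (3) and (7), $\varphi_{I'}=\prod_D\varphi_D+O(1/n)$, where $D$ runs over the maximal intervals of $I'$. If $|D|\le3m$, Lemma A.1 and Taylor's formula give
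$$\ln|\varphi_D|\le-\frac{u^2}2\big(\operatorname{Var}(S_D)-C|D|\tau_1\big).\tag{14}$$

If $|u|\le n^{-1/3}$, apply (13) once in each $J_i$. All remaining intervals have length at most $2m$, and their variances sum to $\sigma_n^2-O(r\ell)$. By (14), $\prod_D|\varphi_D|\le e^{-\sigma_n^2u^2/4}$. The accumulated factor in (13) is at most $C6^r$, since $r\ell u^2\to0$.

If $n^{-1/3}<|u|\le\tau_1$, choose $J_i$ with $\operatorname{Var}(S_{J_i})\ge\sigma_n^2/(2r)$, and apply (13) only in its neighbours, of which there are at most two. The remaining interval $D\supset J_i$ has length at most $3m$ and variance at least $cn/\ln n$. By (14), $|\varphi_D|\le1/n$.

In both cases, we obtain
$$|\varphi|\le Cn^{C\varepsilon_1^4}\big(e^{-\sigma_n^2u^2/4}+n^{-3/8}\big).\tag{15}$$

*Integration.* Let $u_0:=\gamma\sqrt{\ln n/n}$. For $|u|\le u_0$, we have
$$\varphi=\frac{R(z)}{R(t)}e^{T(z)-T(t)},\qquad T(z)-T(t)=\mathrm iuT'(t)-\frac{\sigma_n^2u^2}2+O(n\tau_1u^2).$$
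If $\gamma>0$ is small, Lemma A.2 shows that the integrand in the proposition is $O(n^{-1/5})$ on this range. By (15), the rest of the integral is at most
$$Cn^{C\varepsilon_1^4}\big(n^{-1/2-\sigma_0^2\gamma^2/4}+\tau_1n^{-3/8}\big).$$
With $\gamma$ fixed, a sufficiently small $\varepsilon_1$ proves the claim. ∎

### A.5 The counterexamples

**Proof of Theorem 2.7.** Let $\mathbb P_0$ be the law of $n$ independent symmetric signs. Divide the indices into $b\ge3$ consecutive blocks of length at most $L$. Let $f_j$ be a function of the $j$-th block with $|f_j|\le1$ and $\mathbb E_0f_j=0$. Put $f:=\prod_jf_j$, and let $\mathbb P$ have density $1+af$ with respect to $\mathbb P_0$, where $|a|\le1$.

Any set of variables that misses a block has the same law under $\mathbb P$ and $\mathbb P_0$. Hence any $b-1$ variables are independent symmetric signs, $\sigma_n^2=n$, and $\alpha(k)=0$ for $k\ge2L$. For smaller $k$, we have $\alpha(k)\le3|a|\mathbb E_0|f|$. Thus (A2) holds with $\xi=1$ if
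$$3|a|\,\mathbb E_0|f|\le e^{-2L}.\tag{16}$$

*Part 1.* Let $t:=x/\sqrt n$, $\ell:=\lceil\sqrt{n\ln n}/4\rceil$ and $b:=\lfloor n/\ell\rfloor$, with block lengths between $\ell$ and $L=2\ell$. Take $a=-1$ and
$$f_j:=\mathbf 1_{E_j}-\mathbb P_0(E_j),\qquad E_j:=\{S_{B_j}\ge t|B_j|/2\}.$$
Since $t^2\ell/8\ge2\ln n$, Theorem B.4 gives $\mathbb P_0(E_j)\le n^{-2}$. Therefore $\mathbb E_0|f|\le(2n^{-2})^b\le n^{-b}$. As $b\ln n\sim4\sqrt{n\ln n}$ and $2L\sim\sqrt{n\ln n}$, condition (16) holds for large $n$.

Under $\mathbb P_0$ and given $S_n$, each block is a sample without replacement. Theorem B.4 thus also gives $\mathbb P_0(E_j^c\mid S_n>tn)\le n^{-2}$. On $\bigcap_jE_j$, we have $1-f\le bn^{-2}$, and $1-f\le2$ everywhere. Hence
$$\mathbb P(S_n>tn)\le\frac3n\,\mathbb P_0(S_n>tn).$$
The coefficients $\lambda_3$ and $\lambda_4$ agree under both laws. Since $x=o(n^{3/10})$, Cramér's theorem (1) applies under $\mathbb P_0$ and proves the claim.

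*Part 2.* Take $k$ blocks of length $k$, $f_j:=\operatorname{sign}S_{B_j}$ and $a:=e^{-2k}/3$. The moments of $S_n$ of order less than $k$ are unchanged, and the $k$-th cumulant under $\mathbb P_0$ vanishes by symmetry. In $\mathbb E_0(fS_n^k)$, only the terms that contain each block sum exactly once survive. Therefore
$$\kappa_k=a\,\mathbb E_0(fS_n^k)=a\,k!\,(\mathbb E_0|S_{B_1}|)^k\ge a\,k!\,(c\sqrt k)^k\ge nc^k(k!)^{3/2}.\qquad∎$$

**Proof of Theorem 2.8.** We construct a stationary random set $\Xi\subset\mathbb Z$. The finite signed measures on the finite subsets of $\mathbb Z$ form a commutative Banach algebra under the total variation norm and the product $\delta_E*\delta_F=\delta_{E\cup F}$. For probability measures, this product describes the union of independent sets. With $d_E:=\delta_E-\delta_\emptyset$, we have
$$\exp(wd_E)=e^{-w}\delta_\emptyset+(1-e^{-w})\delta_E,\qquad w\in\mathbb R.\tag{17}$$
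For finite $W$, let $\pi_W$ be the algebra homomorphism induced by $E\mapsto E\cap W$.

*The weights.* For an interval $I$ of length $L\ge2$, put $w_I:=e^{-L/\ln L}$. Let $L_*$ be a large constant. If $L<L_*$, put $G_I:=d_I$. If $L\ge L_*$, divide $I$ into $b:=\lfloor(\ln L)/8\rfloor\ge3$ consecutive blocks with lengths in $[L/(2b),2L/b]$, in the same way for all translates of $I$. Then put
$$G_I:=d_{B_1}*\dots*d_{B_b}=\sum_{\emptyset\ne A\subset\{1,\dots,b\}}(-1)^{b-|A|}d_{E_A},\qquad E_A:=\bigcup_{j\in A}B_j.$$
Note that $\pi_WG_I=0$ if $W$ misses one of the blocks. We claim that there is a random set $\Xi$ such that, for every finite $W$,
$$\Xi\cap W\quad\text{has law}\quad\exp\Big(\sum_Iw_I\pi_WG_I\Big).\tag{18}$$
The series converges absolutely, also after expanding each $G_I$, because $2^b\le L$.

*Positivity.* Consider a negative term $-w_Id_E$ of the expanded series $\sum_Iw_IG_I$. The set $E$ omits $q\ge1$ blocks of $I$ and consists of at most $q+1\le2q$ maximal intervals $D$. Each has length at least $L/(2b)\ge\sqrt L$, so
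$$\frac{|D|}{\ln|D|}-\frac{|D|}{\ln L}=\frac{|D|\ln(L/|D|)}{\ln L\,\ln|D|}\le\frac L{\ln^2L}.$$
Since $|E|\le L-4qL/\ln L$, we obtain
$$\prod_Dw_D\ge w_I\exp(2L/\ln^2L).\tag{19}$$

The series contains the positive term $w_Dd_D$ for each $D$. We take the fraction $L^{-4}$ of each of these terms and form the group $\sum_DL^{-4}w_Dd_D-w_Id_E$. By (17), its exponential equals
$$e^{w_I}\nu-(e^{w_I}-1)\delta_E,$$
where $\nu:=\exp(\sum_DL^{-4}w_Dd_D)$ is a probability measure on the subsets of $E$. By (19), for large $L_*$,
$$\nu(\{E\})\ge(2L^4)^{-b}\prod_Dw_D\ge w_I\ge1-e^{-w_I}.$$
The exponential of the group is therefore a probability measure.

We do this for every negative term. A fixed term $w_Dd_D$ loses at most the fraction $\sum_{L\ge L_*}L\cdot L\cdot L^{-4}\le1/2$. All terms outside the groups thus have non-negative coefficients, and their exponentials are probability measures by (17). Take independent random sets, one for each group and each remaining term, and let $\Xi$ be their union. Then (18) holds, and hence $\Xi$ is stationary.

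*The assumptions.* Let $X_i:=\mathbf 1_{\{i\in\Xi\}}-\mathbb P(0\in\Xi)$. If $|W|\le2$, only intervals shorter than $L_*$ contribute to (18). It follows that $a:=\mathbb P(0\notin\Xi)\in(0,1)$ and $\mathbb P(i\notin\Xi,\,j\notin\Xi)\ge a^2$. All covariances are non-negative, so (A1) and (A3) hold.

Now let $W=W_-\cup W_+$ with finite sets $W_-\subset(-\infty,0]$ and $W_+\subset[k,\infty)$, where $k>L_*$. Let $G$ be the part of the series in (18) that comes from intervals meeting both sets. Such an interval contributes only if none of its blocks lies in the gap, which requires $k\le4L/b\le64L/\ln L$. Therefore
$$\|G\|\le\sum_{L:\ L/\ln L\ge k/64}L^2e^{-L/\ln L}\le Ce^{-k/128}.$$
Let $\mu$ be the law of $\Xi\cap W$. Then $\exp(-G)*\mu$ is a product of two signed measures of total mass one, on the subsets of $W_-$ and of $W_+$. It differs from $\mu$ by at most $e^{\|G\|}-1$ in norm, and the same holds for the marginals. Hence $\mu$ is within $Ce^{-k/128}$ of the product of its marginals, uniformly in $W$. This proves geometric absolute regularity and thus (A2).

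*The tails.* For $I=\{1,\dots,L\}$, one of the independent sets is either $I$ or empty, and it equals $I$ with probability at least $1-e^{-w_I/2}\ge w_I/4$. In that case, $S_I=aL$. The choice $L=n$ proves the first bound.

For the second, let $y:=x_n\sigma_n$ and $L:=\lceil2y/a\rceil$. The sum over $\{L+1,\dots,n\}$ is independent of the set just mentioned. By Chebyshev's inequality, it exceeds $-y$ with probability at least $1/2$ for large $n$. Consequently,
$$\mathbb P(S_n>y)\ge\tfrac18e^{-L/\ln L}\ge\tfrac18\exp\Big(-\frac{CKn}{\ln^2n}\Big)=\tfrac18\exp\Big(-\frac{Cx_n^2}K\Big).\qquad∎$$

## Appendix B. Auxiliary results from the literature

Apart from Cramér's theorem (1) for i.i.d. variables [14, Chapter VIII], the proofs use the following results.

**Theorem B.1** (Davydov's inequality; [6, Section 1.2, Theorem 3]). *If the real random variables $F$ and $G$ are measurable with respect to $\mathcal A$ and $\mathcal B$, respectively, then $|\operatorname{Cov}(F,G)|\le8\alpha(\mathcal A,\mathcal B)^{1/2}\|F\|_4\|G\|_4$.*

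Separating real and imaginary parts gives (3).

**Theorem B.2** (Borel–Carathéodory and two-constants theorems). *Let $f$ be analytic on $|z|\le r$.*

1. *If $f(0)=0$ and $\operatorname{Re}f\le A$, then $|f|\le2A$ on $|z|\le r/2$.*
2. *If $r>1$, $|f|\le A$ on the disc and $|f|\le a$ on $[-r,r]$, then $|f(\mathrm i)|\le a^{1-\omega}A^\omega$, where $\omega=(4/\pi)\arctan(1/r)$.*

**Theorem B.3** (Special case of the Gärtner–Ellis theorem; [4, Theorem 2.3.6]). *If $a_n\to\infty$ and $a_n^{-1}\ln\mathbb Ee^{sa_nW_n}\to s^2/2$ for every real $s$, then $a_n^{-1}\ln\mathbb P(W_n>1)\to-1/2$.*

**Theorem B.4** (Hoeffding [9, Theorems 2 and 4]). *Let $\bar Y$ be the mean of $\ell$ draws, with or without replacement, from a finite population in $[-1,1]$ with mean $\mu$. For $s>0$, each of $\mathbb P(\bar Y\ge\mu+s)$ and $\mathbb P(\bar Y\le\mu-s)$ is at most $e^{-\ell s^2/2}$.*
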